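\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\diver}{div}
\newcommand{\vr}{\varrho}
\newcommand{\tr}{\tilde\varrho}
\newcommand{\tp}{\tilde p}
\newcommand{\bx}{\mathbf x}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bg}{\mathbf g}
\newcommand{\be}{\mathbf e}
\newcommand{\bl}{\mathbf l}
\newcommand{\bs}{\mathbf s}
\newcommand{\bphi}{\boldsymbol\phi}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\dt}{\,\mathrm dt}
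\newcommand{\ep}{\varepsilon}

\title{On the Terminal States of a Pendulum with a Cavity\\
Filled with a Compressible Fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a physical pendulum whose cavity contains a viscous barotropic
gas. Galdi, M\'acha, Ne\v casov\'a and She proved that weak solutions
converge to an equilibrium when only one equilibrium is energetically
accessible. We ask whether this hypothesis can be dropped. It can if the
equilibria contain no vacuum: in a $C^2$ cavity every finite-energy weak
solution then converges to a single equilibrium, even when there is a
continuum of them. With vacuum, the same holds in every convex cavity,
outside a countable set of values of the static moment of the body. In
general it cannot. For adiabatic exponents $3/2<\gamma\le5/3$ we construct a
Lipschitz cavity and a weak solution, starting from rest, that has every
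orientation of the pendulum as a limit point. We also prove that in a fixed
$C^2$ container of any shape, under gravity, every weak solution converges.
\end{abstract}

\section{Introduction}

A viscous fluid enclosed in a rigid body dissipates energy whenever it moves
relative to the body, and so drives the coupled system towards a rigid
motion. For incompressible liquids, see \cite{DGMZ} on inertial motions and
\cite{GaMa} on the physical pendulum. The study of compressible fluids began
with inertial motions in \cite{GMN1,GMN2}.

The compressible pendulum was treated by Galdi, M\'acha, Ne\v casov\'a and
She \cite{GMNS}. Their main result, \cite[Theorem 4.4]{GMNS}, says that in a
Lipschitz cavity a weak solution converges to a steady state, provided that
\emph{exactly one} steady state has energy not exceeding the initial one.
This excludes, for instance, all data energetic enough to reach the upright
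position. One would like to know whether \emph{every weak solution converges
to a single steady state}.

The question is delicate even for a container that does not move. There the
limit points are static states \cite{FP2,NS1}, and the static state is unique
if the upper level sets of the potential are connected \cite{FP1}. If it has
no vacuum, convergence is exponential \cite{KPX,SX}. Otherwise the gas may be
shared among several pools in a continuum of ways \cite{Er}, and convergence
in that case is recorded as an open problem in \cite{BFN}.

Our findings are the following. For every Lipschitz cavity and all
finite-energy data, the angular velocity is square integrable and the limit
set is a connected set of steady states (Theorem \ref{th:limit}). This set is
a single point if it contains a state without vacuum and the cavity is of
class $C^2$; a Lipschitz cavity suffices for solutions obeying the strong
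energy inequality. In particular, above an explicit total mass, convergence
holds with no condition on the initial energy or on the number of equilibria.
For a convex cavity and any mass, convergence holds outside a countable set
of static moments of the body. For any $C^2$ cavity the density converges as
soon as the orientation does (Theorem \ref{th:main}). The proof of the last
fact also settles the problem of \cite{BFN} for uniform gravity and $C^2$
containers (Corollary \ref{cor:fixed}).

The unconditional statement, however, is false (Theorem \ref{th:counter}). We
join two chambers by a helical groove. A slight difference between the levels
of the gas in the chambers turns the pendulum, and the groove carries too
little gas for that difference ever to disappear. The example is Lipschitz,
is not convex, and requires $3/2<\gamma\le5/3$. We do not know whether it has
a smooth or convex counterpart, or one for larger $\gamma$.

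All these results come from bounding the failure of hydrostatic balance by
the dissipation (Proposition \ref{pr:key}), and from a study of nearly
hydrostatic densities that remains valid near vacuum. Several ingredients are
borrowed. Testing with the Bogovskii operator is standard in this theory
\cite{FNP,NS2}, and the Lipschitz truncation is that of \cite{AF,DMS}. The
covering in Lemma \ref{le:lip} imitates the critical radius of \cite{Sh}, and
Lemma \ref{le:drain}(a) is an analogue of the nondegeneracy lemma of
\cite{AC}. Lemma \ref{le:loj} is an inequality of \L ojasiewicz type. Our
example is in the spirit of the gradient flow spiralling towards a circle of
equilibria in \cite{PM}.

Section 2 formulates the problem. Section 3 deals with steady and nearly
steady states, Section 4 with convergence, and Section 5 with the
counterexample.

\section{Formulation of the Problem}

We use the model of \cite{GMNS}, in a frame attached to the body. The cavity
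$\cC\subset\mathbb R^3$ is a bounded Lipschitz domain and $\be_3$ is the
horizontal axis of rotation. We write $\mathbf w^\perp=\be_3\times\mathbf w$
and $\bx'=(x_1,x_2,0)$. The body enters only through its moment of inertia
$I>0$ and its static moment $\bl=\int_{\mathrm{body}}\vr_{\mathrm{body}}\bx'$.
In suitable units gravity is $\bg=\bg(\theta)=(\cos\theta,\sin\theta,0)$.
Integrals with no domain or differential are taken over $\cC$. The equations
are
\begin{equation}\label{sys}
\begin{gathered}
\partial_t(\vr\bu)+\diver(\vr\bv\otimes\bu)+\vr\omega\bu^\perp+\nabla p(\vr)
=\diver\mathbb S(\bv)+\vr\bg,\\
\partial_t\vr+\diver(\vr\bv)=0,\qquad \bv=\bu-\omega\bx^\perp,\qquad
\bv|_{\partial\cC}=0,\\
\dot L=-\cT(\vr,\bg),\qquad\dot\theta=-\omega,
\end{gathered}
\end{equation}
where
\[
L=I\omega+\int\vr\bu\cdot\bx^\perp,\qquad
\cT(\vr,\bg)=\Big(\bl+\int\vr\bx\Big)\cdot\bg^\perp .
\]
Here $p(\vr)=a\vr^\gamma$ with $a>0$ and $\gamma>3/2$, and
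$\mathbb S(\bv)=\mu(\nabla\bv+\nabla\bv^\top)+(\lambda-\frac23\mu)
\diver\bv\,\mathbb I$ with $\mu>0$ and $\lambda\ge0$. The mass $M=\int\vr>0$
is fixed. With $P=p/(\gamma-1)$, the energy is, up to a constant,
\[
\cE=\frac I2\omega^2+\int\Big(\frac12\vr|\bu|^2+P(\vr)-\vr\,\bx\cdot\bg\Big)
-\bl\cdot\bg .
\]

\begin{definition}
A weak solution on $(0,\infty)$ has $0\le\vr\in L^\infty(L^\gamma)$ and
$\bv\in L^2_{\rm loc}(W^{1,2}_0)$, takes finite-energy initial data, and
satisfies \eqref{sys} in the sense of distributions. The continuity equation
holds up to the boundary, and so does
\[
\partial_tb(\vr)+\diver(b(\vr)\bv)+(\vr b'(\vr)-b(\vr))\diver\bv=0
\]
for $b\in C^1[0,\infty)$ with $b'$ of compact support. Finally,
\begin{equation}\label{ei}
\cE(t)+\int_s^t\!\!\int\mathbb S(\bv):\nabla\bv\dt'\le\cE(s)
\qquad\text{for a.a. }t>s
\end{equation}
holds with $s=0$. If \eqref{ei} holds also for a.a.\ $s>0$, we speak of the
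\emph{strong energy inequality}.
\end{definition}

We use the usual representatives, for which $\vr$ is continuous in $L^1$ and
$\vr\bu$ is weakly continuous in $L^{2\gamma/(\gamma+1)}$ \cite{FNP,NS2}.
Then $\omega$ is continuous. Setting $D=\|\nabla\bv\|_2^2$, we get from
\eqref{ei} and $\gamma>3/2$
\begin{equation}\label{basic}
\|\vr\|_\gamma+\|\sqrt\vr\,\bu\|_2+|\omega|+\int_0^\infty D\dt\le C,\qquad
\|\vr\bu\|_{6/5}\le C(D^{1/2}+|\omega|).
\end{equation}

\begin{remark}\label{re:exist}
Weak solutions exist for all finite-energy data. See
\cite[Theorem 4.1]{GMNS} for $C^{2+\nu}$ cavities, and
\cite[Remark 4.3]{GMNS}, based on \cite{Ku}, for Lipschitz ones. We use this
only in Theorem \ref{th:counter}{\rm(b)}.
\end{remark}

\section{Steady states}

\subsection{Characterization}

Put $k=\gamma/(\gamma-1)$ and
$\Pi(h)=\sup_{\vr\ge0}(h\vr-P(\vr))=\mathrm{const}\cdot h_+^k$. If
$P'(\vr)=h_+$, then $\vr=\Pi'(h)$ and $p(\vr)=\Pi(h)$. We set
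\[
e(\vr,h)=P(\vr)-h\vr+\Pi(h)\ge0 .
\]
From $\vr_1^{\gamma-1}|\vr-\vr_1|\le|\vr^\gamma-\vr_1^\gamma|$ we obtain
\begin{equation}\label{elem}
h_+|\vr-\Pi'(h)|\le k|p(\vr)-\Pi(h)|,\qquad
e(\vr,h)\le C|p(\vr)-\Pi(h)|+\vr h_- .
\end{equation}

A pair $(\vr,\bg)$ is \emph{hydrostatic} if $\nabla p(\vr)=\vr\bg$. The
\emph{steady states} are the hydrostatic pairs of mass $M$ with $\cT=0$,
together with $\bu=0$ and $\omega=0$ \cite[Section 3.1]{GMNS}. A hydrostatic
density is continuous by Sobolev embedding. Each component of $\{\vr>0\}$,
called a \emph{pool}, is a component of $\cC\cap\{\bg\cdot\bx>c\}$, and
$\vr=\Pi'(\bg\cdot\bx-c)$ there. We call $c$ its \emph{level}. Thus
$|\nabla P'(\vr)|\le1$, and the hydrostatic pairs of mass $M$ form a compact
set on which the $L^1$ and uniform topologies agree.

A convex subset of $\cC$ meets at most one pool. If $\cC$ is convex, or if
$\vr$ is \emph{vacuum-free}, meaning $\min_{\overline\cC}\vr>0$, then
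\[
\vr=\vr_\theta:=\Pi'(h_\theta),\qquad h_\theta=\bg(\theta)\cdot\bx-c_\theta,
\]
with $c_\theta$ determined by the mass. Since $\vr\ge M/|\cC|$ somewhere, all
hydrostatic densities of mass $M$ are vacuum-free when
\begin{equation}\label{novac}
P'(M/|\cC|)>\operatorname{diam}\cC .
\end{equation}

\subsection{Nearly hydrostatic densities}

In the rest of this section $0\le\vr\le K$, $p=p(\vr)$, and
\[
\cR=\cR(\vr,\bg)=\sup\Big\{\int(p\diver\bphi+\vr\bg\cdot\bphi):
\bphi\in W^{1,2}_0,\ \|\nabla\bphi\|_2\le1\Big\}.
\]
Constants do not depend on $\vr$ or $\bg$. We write
$B_r(\bx)=\cC\cap\{|\cdot-\bx|<r\}$, and $f_U$ for the mean of $f$ on $U$.

\begin{lemma}\label{le:lip}
There is a function $\ell\ge0$ with $\|\ell\|_{W^{1,\infty}}\le C$ and
\[
\|p-\Pi(\ell)\|_2+\|\Pi(\ell)(\nabla\ell-\bg)\|_2\le C\cR .
\]
\end{lemma}

\begin{proof}
Write $\nabla p-\vr\bg=\diver\sigma$ with $\|\sigma\|_2=\cR$. Let $\sigma^*$
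be the power $2/3$ of the maximal function of $|\sigma|^{3/2}$, so that
$|\sigma|\le\sigma^*$ and $\|\sigma^*\|_2\le C\cR$. There is $A\ge2$ such
that, for $\bx\in\cC$ and small $r$, some domain $U$ with
$B_r(\bx)\subset U\subset B_{Ar}(\bx)$ is star-shaped with respect to a ball
of radius $r/A$. On $U$, Ne\v cas' inequality \cite[Chapter III]{Ga} gives
\begin{equation}\label{necas}
\|f-f_U\|_{q,U}\le C(r\|\mathbf f\|_{q,U}+\|\sigma\|_{q,U})
\quad\text{if }\nabla f=\mathbf f+\diver\sigma,\quad q=\tfrac32,2 .
\end{equation}

\emph{Step 1.} Suppose $p_{B_r(\bx)}\ge\Pi(\nu)$ with $\nu\ge\Lambda_0r$,
where $\Lambda_0$ is a large constant. Choose $h$ affine with $\nabla h=\bg$
and $\Pi(h)_U=p_U$. Then $\max_Uh\ge c\nu$, while $h$ oscillates by at most
$2Ar$. Apply \eqref{necas} to $f=p-\Pi(h)$. By \eqref{elem}, the term
containing $\mathbf f=(\vr-\Pi'(h))\bg$ can be absorbed. Hence
\begin{equation}\label{local}
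h\ge c\nu\ \text{ and }\ \Pi(h)\le Cp_U\ \text{ on }U,\qquad
\|p-\Pi(h)\|_{q,U}\le C\|\sigma\|_{q,U}.
\end{equation}

\emph{Step 2.} Let $\Lambda\gg\Lambda_0$. Call $B_r(\mathbf y)$, with
$\mathbf y\in\cC$, \emph{heavy} if $p_{B_r(\mathbf y)}\ge\Pi(\Lambda r)$.
Heavy balls have $r\le C/\Lambda$. Let $m(\bx)$ be the supremum of
$(r-|\bx-\mathbf y|)_+$ over heavy balls. Then $m$ is $1$-Lipschitz,
$B_r(\bx)$ is not heavy for $r>m(\bx)$, and $p=0$ a.e.\ on $\{m=0\}$.

Take a Whitney covering of $\cC\cap\{m>0\}$ by sets $B_i=B_{r_i}(\bx_i)$ with
$r_i=m(\bx_i)/2A$, such that the sets $B_i^*=B_{Ar_i}(\bx_i)$ have bounded
overlap. Let $\psi_i$ be a subordinate partition of unity with
$|\nabla\psi_i|\le C/r_i$. Note that $p_{B_i^*}\le C\Pi(\Lambda r_i)$.

Call $i$ \emph{good} if $p_{B_i}\ge\Pi(\Lambda_0r_i)$. In that case Step 1
provides $h_i$ with $cr_i\le h_i\le C\Lambda r_i$ on $B_i$. For the other,
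\emph{bad}, indices put $h_i=0$. We claim that
\begin{equation}\label{bad}
\Pi(\Lambda r_i)\le C\sigma^*\quad\text{on }B_i\qquad\text{if $i$ is bad.}
\end{equation}
Indeed, $B_i$ lies in a heavy ball $B_r(\mathbf y)$ with $r\ge r_i$. Step 1
on $B_{2r}(\mathbf y)$ gives $h\ge c_1\Lambda r$, with $c_1<1$ independent of
$\Lambda$. Let $B'=B_i$ if $m(\bx_i)\ge c_1r/2$. Otherwise let
$B'=B_{c_1r/2}(\bx_i)$, which is not heavy. In both cases $|B'|\ge cr^3$ and
$p_{B'}\le\Pi(c_1\Lambda r/2)$, provided $\Lambda\ge2\Lambda_0/c_1$. So
$\Pi(\Lambda r)\le C|p-\Pi(h)|_{B'}$, and \eqref{local} with $q=3/2$ proves
\eqref{bad}. We now fix $\Lambda$.

\emph{Step 3.} The functions $f_i=p-\Pi(h_i)$ satisfy
$\|f_i\|_{2,B_i}\le C\|\sigma^*\|_{2,B_i^*}$. For good $i$ this is
\eqref{local}. For bad $i$ it follows from \eqref{necas} with $f=p$, from
\eqref{bad}, and from Young's inequality $r_i\vr\le\ep p+C_\ep r_i^k$.

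Put $\ell=\sum\psi_ih_i$, extended by zero. Then $0\le\ell\le Cm$ and
$|\nabla\ell|\le C$. At a given point, let maxima run over the $B_i$
containing it. Clearly $|p-\Pi(\ell)|\le\max|f_i|$. If one of these indices
is bad, then $\Pi(\ell)|\nabla\ell-\bg|\le C\sigma^*$ by \eqref{bad}. If all
are good, the $h_i$ are comparable to $m$, and
\[
\Pi(\ell)|\nabla\ell-\bg|\le Cm^{k-1}\max|h_i-h_j|
\le C\max|\Pi(h_i)-\Pi(h_j)|\le C\max|f_i| .
\]
Squaring and integrating completes the proof.
\end{proof}

Since the functions $\ell$ are equi-Lipschitz, $\ell$ is uniformly close to
$P'(\vr_*)$ whenever $\vr_*$ is hydrostatic and both $\cR$ and
$\|\vr-\vr_*\|_1$ are small.

\subsection{Draining points}

We say that $\bx_0\in\overline\cC$ is \emph{draining} for $\bg_0$ if there
are $\delta>0$ and finitely many unit vectors $\bxi$ with
$\bg_0\cdot\bxi>0$ such that, for each $\bx\in B_{\delta/4}(\bx_0)$, one of
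the segments $[\bx,\bx+\delta\bxi]$ lies in $\cC$. The number $\delta$ may be
decreased at will. Interior points are draining. So are the points of a $C^1$
boundary where the normal is not parallel to $\bg_0$: tilt a descending
tangent vector inwards.

\begin{lemma}\label{le:drain}
Let $\bx_0$ be draining for $\bg_0$, let $2b_0=\min\bg_0\cdot\bxi$, and
assume $|\bg-\bg_0|\le b_0$. Put $B=B_{b_0\delta/4}(\bx_0)$ and
$V=B_{2\delta}(\bx_0)\cap\{\bg_0\cdot(\bx-\bx_0)>b_0\delta/2\}$.

{\rm(a)} If $\ell\le b_0\delta/4$ on $B_{2\delta}(\bx_0)$, then
$\|p\|_{2,B}\le C\cR$.

{\rm(b)} If $h=\bg\cdot\bx-c$, with $c$ in a bounded set, then
$\|p-\Pi(h)\|_{2,B}\le C\cR+C\|\Pi(\ell)-\Pi(h)\|_{2,V}$.
\end{lemma}

\begin{proof}
Put $f=\Pi(\ell)-\Pi(h)$, $\bs=\Pi(\ell)(\nabla\ell-\bg)$ and
$G=\int_h^\ell\Pi(y)(\Pi(y)-\Pi(h))\,\mathrm dy$. Then $0\le G\le Cf^2$, and
\[
\partial_{\bxi}G=f\,\bs\cdot\bxi+\bg\cdot\bxi\int_h^\ell
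\big[\Pi'(y)(\Pi(y)-\Pi(h))+\Pi(y)(\Pi'(y)-\Pi'(h))\big]\mathrm dy
\ge\frac{b_0}2f^2-|f||\bs|,
\]
because $\Pi$ is convex. On almost every segment of direction $\bxi$ in
$\cC$, parametrized by $(0,\delta)$, we infer
\begin{equation}\label{segment}
\int_0^{\delta/2}f^2\le C\inf_{(\delta/2,\delta)}f^2+C\int_0^\delta|\bs|^2 .
\end{equation}
On a line of direction $\bxi$, consider the points of $B$ for which $\bxi$ is
admissible. They are covered by the first half of the segment issuing from
their infimum, and the second half lies in $V$. Integrating \eqref{segment}
over the lines and using Lemma \ref{le:lip} gives (b).

For (a), take $h<0$ and let $\ell_0=\inf_{(\delta/2,\delta)}\ell$. Then
\[
\frac{b_0\delta}4\,\Pi(\ell_0)\le\Pi(\ell_0)\int_{\delta/2}^\delta
(\bg-\nabla\ell)\cdot\bxi\le\int_0^\delta|\bs| ,
\]
so the last term of \eqref{segment} controls the preceding one.
\end{proof}

\begin{lemma}\label{le:flux}
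Let $Z$ be a compact set of draining points for $\bg_0$ and $Z'$ a
neighborhood of $Z$. There are $\eta,C>0$ such that
$|\bg-\bg_0|+\int_{Z'\cap\cC}\vr\le\eta$ implies
\[
\int_{Z\cap\cC}\vr|\bv|\le C\cR\|\nabla\bv\|_2
\qquad\text{for all }\bv\in W^{1,2}_0 .
\]
\end{lemma}

\begin{proof}
We may assume $\cR\le\eta$, since otherwise the claim is trivial. Then $\ell$
is uniformly small near $Z$. By Lemma \ref{le:drain}(a), the $L^2$ norm of
$p$ on a fixed neighborhood of $Z$ is at most $C\cR$. Take
$\bphi=\zeta|\bv|\bg$ in the definition of $\cR$, where $\zeta\ge0$ is a
cut-off supported in that neighborhood and equal to $1$ on $Z$.
\end{proof}

\section{Global behavior of weak solutions}

\subsection{Global estimates}

Given a weak solution and a constant $K$, set $\tr=\min(\vr,K)$,
$\tp=p(\tr)$, $\cR=\cR(\tr,\bg)$, and
\[
Y=\int_{\{\vr>K\}}p(\vr),\qquad N^2=D+\omega^2+\cT^2+Y+\cR^2 .
\]
From now on $\ell$ is the function associated with $\tr$ by Lemma
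\ref{le:lip}. Note that
\begin{equation}\label{tail}
\|\vr-\tr\|_1+\|p(\vr)-\tp\|_1+\|\vr-\tr\|_{3/2}^2\le CY .
\end{equation}

\begin{proposition}\label{pr:key}
For $K$ large enough, every weak solution satisfies
\[
\int_{t+4}^\infty N^2\dt'\le C\int_t^\infty D\dt'\qquad(t\ge0).
\]
The constants $K$ and $C$ depend on the solution only through $M$ and an
upper bound for $\cE(0)$.
\end{proposition}

\begin{proof}
Let $t_0\ge5$, $J_j=(t_0-j,t_0+j)$ and $\epsilon^2=\int_{J_5}D\dt$. (If this
vanishes, use any small $\epsilon>0$.) It suffices to prove
$\int_{J_1}N^2\dt\le C\epsilon^2$.

Let $\|\cdot\|_*$ be the norm of the dual of $W^{1,6/5}$. If $b$ is Lipschitz
and eventually constant, the renormalized equation gives, after smoothing
$b$,
\begin{equation}\label{frozen}
\|\partial_tb(\vr)\|_*\le C_bD^{1/2}.
\end{equation}
The Bogovskii operator $\mathfrak B$ solves $\diver\mathfrak Bf=f-f_\cC$. It
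is bounded from $L^q$ to $W^{1,q}_0$ and from $(W^{1,q'})^*$ to $L^q$ for
$1<q<\infty$ \cite{Ga,GHH}. In particular it is bounded on $L^1$.

Let $f=b(\vr)-f_0(\bx)$ with $f_0$ bounded, and let $\bphi=\mathfrak Bf$.
Then $\|\partial_t\bphi\|_6\le C_bD^{1/2}$. We test the momentum equation with
$\psi(t)\bphi$, where $0\le\psi\in C_c^\infty$. This is justified by
mollifying in time: the mollified pressure lies in some $L^q$ with $q>1$ by
Ne\v cas' inequality, and $\diver\bphi$ is bounded. By \eqref{basic},
\begin{multline}\label{test}
\Big|\int\Big\{\psi\int\big[p(\vr)(f-f_\cC)
+\vr(\bg+\omega^2\bx')\cdot\bphi\big]+\psi'\int\vr\bu\cdot\bphi\Big\}\dt\Big|\\
\le\int\psi\big(CD^{1/2}\|f\|_2+C_bD+C_b|\omega|D^{1/2}\big)\dt .
\end{multline}
Below, $\psi_j$ denotes the cube of a nonnegative function in
$C_c^\infty(J_{j+1})$, with $\int\psi_j\dt=1$ and $\psi_j\ge c$ on $J_j$.
Thus $|\psi_j'|\le C\psi_j^{2/3}$.

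\emph{Step 1: large densities.} Take $f=b(\vr)$, where $0\le b\le1$, $b=0$ on
$[0,K/2]$ and $b=1$ on $[K,\infty)$. Put $B=\int b(\vr)$ and
$Y_1=\int p(\vr)b(\vr)\ge Y$. With $C$ independent of $K\ge1$, we have
$Y_1\le C$, $B\le CK^{-\gamma}Y_1$, and
\[
\int\vr|\bphi|\le K\|\bphi\|_1+\|\vr\|_{3/2,\{\vr>K\}}\|\bphi\|_3
\le CKB+C(Y_1B)^{2/3}\le CK^{-1/2}Y_1 .
\]
For $\psi=\psi_j$ with $j=3,4$, Young's inequality gives
\[
(\psi+|\psi'|)(DB)^{1/2}\le\psi B+CD,\qquad
|\psi'\omega|\int\vr|\bphi|\le\ep\psi Y_1+C_\ep K|\omega|B .
\]
So, for large $K$, \eqref{test} yields
\[
\int\psi Y_1\dt\le CK\int_{J_{j+1}}|\omega|B\dt
+C_K\epsilon\big(\epsilon+\|\omega\|_{L^2(J_{j+1})}\big).
\]
By \eqref{frozen}, $B\le CK^{-\gamma}\int\psi Y_1\dt+C_K\epsilon$ on $J_5$.
Fixing $K$ large and absorbing, we find
\begin{equation}\label{Y}
\int_{J_j}Y\dt\le C\epsilon\big(\epsilon+\|\omega\|_{L^2(J_{j+1})}\big),
\qquad j=3,4 .
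\end{equation}
In particular, $\int_{J_4}Y\dt\le C\epsilon$.

\emph{Step 2: angular velocity and torque.} Choose
$0\le\zeta_0\in C_c^\infty(\cC)$ with $\int\zeta_0\vr\ge M/2$ for all
densities of mass $M$ obeying \eqref{basic}. No nontrivial combination of the
fields $(\mathbf w_0,\dots,\mathbf w_3)=(\bx^\perp,\be_1,\be_2,\bx')$
vanishes on a set of positive measure. By weak compactness in $L^\gamma$,
their Gram matrix for the weight $\zeta_0\vr(t_0)$ is uniformly positive
definite. Hence there are $\bphi_i\in C_c^\infty(\cC)$, uniformly bounded in
$C^1$, with $\int\vr(t_0)\mathbf w_j\cdot\bphi_i=\delta_{ij}$.

On $J_4$, the integrals $\int\vr\mathbf w_j\cdot\bphi_i$ and
$\int\tp\diver\bphi_i$ oscillate by $O(\epsilon)$. Testing the momentum
equation with $\bphi_i$ therefore gives
\[
\frac{\mathrm d}{\mathrm dt}(\omega+y_0)=c_0+z_0,\qquad
\dot y_i=g_i+c_i+z_i\quad(i=1,2),
\]
where the $c_i$ are constants and
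$\|y_i\|_{L^2(J_4)}+\|z_i\|_{L^1(J_4)}\le C\epsilon$. The first equation shows
that $\|\omega-\omega_1\|_{L^2(J_4)}\le C\epsilon$ for an affine function
$\omega_1(t)$.

Since $\omega$ is bounded, $\bg(t)\cdot\bg(t_0)\ge1/2$ on an interval of
fixed length around $t_0$. Let $\zeta\ge0$ be a fixed bump function supported
there. Test the other two equations with $(\zeta\omega_1)'$, use
$\dot\bg=-\omega\bg^\perp$, and project on $\bg(t_0)^\perp$. With $\|\cdot\|$
any norm on affine functions, this gives
\[
\Big|\int\zeta\omega_1\omega\;\bg\cdot\bg(t_0)\dt\Big|
\le C\epsilon\|\omega_1\| .
\]
Hence $\|\omega_1\|^2\le C\epsilon\|\omega_1\|$. Together with \eqref{Y}, we
obtain
\[
\int_{J_4}\omega^2\dt+\int_{J_3}Y\dt\le C\epsilon^2 .
\]
Now $\bg$ and $\cT$ oscillate by $O(\epsilon)$ on $J_3$, and
$\int\psi_2\cT\dt=\int\psi_2'L\dt=O(\epsilon)$. So $|\cT|\le C\epsilon$ on
$J_3$.

\emph{Step 3: oscillation of the pressure.} Write
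$\langle\cdot\rangle=\int\psi_2\cdot\dt$, and take $f=\tp-\langle\tp\rangle$
in \eqref{test}. By \eqref{frozen}, on $J_3$,
\[
|f_\cC|+\|\bphi\|_6+\|\tr\bg-\langle\tr\bg\rangle\|_*\le C\epsilon .
\]
Since $\langle f\rangle=0$ and $\langle\bphi\rangle=0$, we may replace
$p(\vr)$ by $f$ and $\vr\bg$ by $\tr\bg-\langle\tr\bg\rangle$ on the left of
\eqref{test}. By \eqref{tail} the error is $O(\epsilon^2)$. It follows that
$\langle\|f\|_2^2\rangle\le C\epsilon^2+C\epsilon\langle\|f\|_2\rangle$, and
so $\langle\|f\|_2^2\rangle\le C\epsilon^2$.

\emph{Step 4: the residual.} Let
$F(\bphi)=\int(\langle\tp\rangle\diver\bphi+\langle\tr\bg\rangle\cdot\bphi)$.
Boundedness of $\tr$ and the momentum equation give, respectively,
\[
|F(\bphi)|\le C\|\nabla\bphi\|_1,\qquad
|F(\bphi)|\le C\epsilon\|\nabla\bphi\|_2+C\epsilon^2\|\nabla\bphi\|_\infty .
\]
Let $\bphi\in W_0^{1,2}$ with $\|\nabla\bphi\|_2\le1$. Lipschitz truncation
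\cite{AF,DMS} provides $\bphi_\epsilon\in W^{1,\infty}_0$ with
$\|\nabla\bphi_\epsilon\|_\infty\le C/\epsilon$ and
$|\{\bphi_\epsilon\ne\bphi\}|\le C\epsilon^2$. Then
$\|\nabla\bphi_\epsilon\|_2\le C$ and
$\|\nabla(\bphi-\bphi_\epsilon)\|_1\le C\epsilon$, so
$|F(\bphi)|\le C\epsilon$. Thus $\cR\le C\epsilon+C\|f\|_2$ on $J_3$, and
Step 3 completes the proof.
\end{proof}

We take $K$ larger than every hydrostatic density of mass $M$. By Lemma
\ref{le:flux} and \eqref{tail}, if $\chi$ is Lipschitz and $\nabla\chi$ is
supported in $Z$, then
\begin{equation}\label{flux}
\Big|\frac{\mathrm d}{\mathrm dt}\int\chi\vr\Big|
=\Big|\int\vr\bv\cdot\nabla\chi\Big|\le CN^2
\end{equation}
at a.a.\ times at which the hypothesis of that lemma holds. The right side is
\emph{integrable} on $(4,\infty)$.

\subsection{The limit set}

Let $\Omega_\infty$ be the set of limit points of $(\vr(t),\bg(t))$ in
$L^1\times\mathbb R^3$ as $t\to\infty$.

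\begin{theorem}\label{th:limit}
For every weak solution, $\omega\in L^2(0,\infty)$, $\omega(t)\to0$, and
$\vr\bu(t)\rightharpoonup0$ in $L^{2\gamma/(\gamma+1)}$. The trajectory
$(\vr(t),\bg(t))$ is precompact in $L^q\times\mathbb R^3$ for $1\le q<\gamma$.
The set $\Omega_\infty$ is nonempty, compact and connected, and consists of
steady states of energy at most $\cE(0)$.
\end{theorem}

\begin{proof}
By Proposition \ref{pr:key} and \eqref{basic}, $\omega$ and
$\|\vr\bu\|_{6/5}$ belong to $L^2(0,\infty)$. The functions $L$ and
$\int\vr\bu\cdot\bphi$, with $\bphi\in C_c^\infty(\cC)$, are then square
integrable. They are uniformly continuous by \eqref{sys}, so they tend to
zero. Hence $\vr\bu\rightharpoonup0$ and $\omega\to0$.

Given $t_n\to\infty$, choose $s_n\in(t_n,t_n+1)$ with $N(s_n)\to0$ and
$\cE(s_n)\le\cE(0)$. Along a subsequence, $\ell(s_n)$ converges uniformly and
$\bg(s_n)\to\bg_*$. By Lemma \ref{le:lip} and \eqref{tail}, $\vr(s_n)$
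converges in $L^\gamma$, and the limit $(\vr_*,\bg_*)$ is a steady state of
energy at most $\cE(0)$.

By \eqref{frozen}, $\tr(t_n)\rightharpoonup\vr_*$ and
$\tp(t_n)\rightharpoonup p(\vr_*)$. Uniform convexity of $L^\gamma$ gives
$\tr(t_n)\to\vr_*$ strongly. Conservation of mass then gives
$\vr(t_n)\to\vr_*$ in $L^1$, hence in $L^q$. Also $\bg(t_n)\to\bg_*$. Finally,
the limit set of a continuous precompact curve is compact and connected.
\end{proof}

\subsection{Large-time behavior}

\begin{theorem}\label{th:main}
Let $\cC$ be Lipschitz and $\gamma>3/2$, and consider a weak solution. Assume
one of the following:
\begin{itemize}
\item[\rm(i)] the steady states of energy at most $\cE(0)$ form a totally
disconnected set;
\item[\rm(ii)] $\Omega_\infty$ contains a vacuum-free state, which is automatic
under \eqref{novac}, and either $\cC$ is of class $C^2$ or the strong energy
inequality holds;
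\item[\rm(iii)] $\cC$ is convex, and $\bl$ lies outside a countable set
depending only on $\cC$, $M$, $a$, $\gamma$;
\item[\rm(iv)] $\cC$ is of class $C^2$ and $\bg(t)$ converges.
\end{itemize}
Then there is a steady state $(\vr_s,\bg_s)$ such that, as $t\to\infty$,
\[
\vr(t)\to\vr_s\ \text{ in }L^q\ \ (1\le q<\gamma),\qquad
\bg(t)\to\bg_s,\qquad\omega(t)\to0,\qquad
\int_t^\infty\|\nabla\bv\|_2^2\dt'\to0 .
\]
\end{theorem}

Case (i) already contains \cite[Theorem 4.4]{GMNS}, with strong instead of
weak convergence of the density.

\begin{proof}
We must show that $\Omega_\infty$ is a point. In case (i) this follows from
its connectedness.

\emph{Case} (iii). If $\Omega_\infty$ is not a point, then
$\cT(\vr_\theta,\bg(\theta))$ vanishes on an interval with rational
endpoints. Each such interval determines $\bl$, because $\bg(\theta)^\perp$
spans the plane as $\theta$ runs through it.

\emph{Case} (ii). Suppose that $\Omega_\infty$ is not a point. Near a
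vacuum-free state, the hydrostatic pairs form the curve
$(\vr_\theta,\bg(\theta))$. So $\Omega_\infty$ contains a compact arc
$\{\theta\in J\}$ of this curve, on which $\vr_\theta\ge c>0$ and $\cT=0$.
Let $\mathcal U$ be a small closed ball of $L^1\times\mathbb R^3$ around the
midpoint of the arc. There are intervals $[s_n,t_n]$, with $s_n\to\infty$,
during which the trajectory stays in $\mathcal U$, starting ever closer to the
center and ending on $\partial\mathcal U$. By Theorem \ref{th:limit},
\begin{equation}\label{exit}
\liminf|\theta(t_n)-\theta(s_n)|>0 .
\end{equation}

Put $r=\vr-\vr_{\theta(t)}$. In $\mathcal U$ we have
\begin{equation}\label{quad}
\|r\|_{3/2}^2+\int e(\vr,h_\theta)\le CN^2 .
\end{equation}
This is trivial unless $\cR$ is small. In that case $\ell\ge c>0$, so Lemma
\ref{le:lip} and Poincar\'e's inequality give
$\|\tr-\Pi'(\bg\cdot\bx-c')\|_2\le C\cR$ for some $c'$. The mass constraint
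gives $|c'-c_\theta|\le C(\cR+Y)$, and \eqref{tail} yields \eqref{quad}.

Assume first the strong energy inequality. We have
\[
\cE=\frac I2\omega^2+\int\Big(\frac12\vr|\bu|^2+e(\vr,h_\theta)\Big)+V(\theta),
\qquad V=-\int\Pi(h_\theta)-c_\theta M-\bl\cdot\bg .
\]
On $J$, $V'=-\cT(\vr_\theta,\bg)=0$, so $V$ equals a constant $V_*$. In
$\mathcal U$, therefore, $0\le\cE-V_*\le CN^2$. The trajectory returns to the
interior of $\mathcal U$ at arbitrarily large times. So \eqref{ei} and
Proposition \ref{pr:key} show that $W(t)=\int_t^\infty N^2\dt'$ satisfies
$W(t+4)\le CN(t)^2$ a.e.\ on $[s_n,t_n]$. Integrating over $(t,t+1)$ gives
$W(t+5)\le C(W(t)-W(t+5))$. Hence $W(t)\le CW(s_n)e^{-c(t-s_n)}$ on
$[s_n,t_n]$, and
\[
\int_{s_n}^{t_n}|\omega|\dt\le CW(s_n)^{1/2}\to0,
\]
contrary to \eqref{exit}.

Assume instead that $\cC$ is of class $C^2$. For $\theta\in J$, solve
\begin{equation}\label{adj}
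-\diver\mathbb S(\bphi)=\vr_\theta\nabla\chi,\qquad
\diver(\vr_\theta\bphi)=\partial_\theta\vr_\theta,\qquad
\bphi|_{\partial\cC}=0,\qquad\int\chi=0 .
\end{equation}
As $\int\partial_\theta\vr_\theta=0$, a unique solution in
$W_0^{1,2}\times L^2$ is obtained by minimizing
$\int\mathbb S(\bphi):\nabla\bphi$ under the constraint. The pair
$\big(\bphi,-\vr_\theta\chi-(\lambda+\mu/3)\diver\bphi\big)$ solves a Stokes
system with force $-\chi\nabla\vr_\theta$ and divergence
$(\partial_\theta\vr_\theta-\bphi\cdot\nabla\vr_\theta)/\vr_\theta$. Two
applications of $W^{2,q}\times W^{1,q}$ regularity for that system \cite{AG}
give $(\bphi,\chi)\in W^{2,6}\times W^{1,6}$. The same argument applies to
general data, so the operator in \eqref{adj} is an isomorphism on these
spaces. It depends smoothly on $\theta$, and hence so does the solution.
Moreover
\[
\varkappa(\theta):=\int\mathbb S(\bphi):\nabla\bphi
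=-\int\chi\,\partial_\theta\vr_\theta>0,
\]
because $\partial_\theta\vr_\theta\not\equiv0$.

Now take $\theta=\theta(t)$. The Taylor remainder of $p$ at $\vr_\theta$ is
$(\gamma-1)e(\vr,h_\theta)$. By \eqref{quad}, up to errors $O(N^2)$,
\begin{align*}
\int(p(\vr)\diver\bphi+\vr\bg\cdot\bphi)
&\simeq\int rP''(\vr_\theta)\diver(\vr_\theta\bphi)
=\int r(\bx\cdot\bg^\perp-c_\theta')=\cT(\vr,\bg),\\
\int\mathbb S(\bv):\nabla\bphi
&=\int\vr_\theta\bv\cdot\nabla\chi\simeq\int\vr\bv\cdot\nabla\chi
\simeq\frac{\mathrm d}{\mathrm dt}\int r\chi-\varkappa\dot\theta .
\end{align*}
Testing the momentum equation with $\bphi$ and using $\dot L=-\cT$, we get
\[
\varkappa(\theta)\dot\theta=\frac{\mathrm d}{\mathrm dt}
\Big(L+\int\vr\bu\cdot\bphi+\int r\chi\Big)+O(N^2)\quad\text{on }[s_n,t_n].
\]
The bracket tends to zero at $s_n$ and $t_n$ by Theorem \ref{th:limit}, and
$N^2$ is integrable. This again contradicts \eqref{exit}.

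\emph{Case} (iv). Let $\bg(t)\to\bg_*$ and $F=\bg_*\cdot\bx$. Suppose that two
densities of $\Omega_\infty$ differ at $\bx_0\in\cC$. The continuous function
$c(\vr)=F(\bx_0)-P'(\vr(\bx_0))$ maps $\Omega_\infty$ onto a nondegenerate
interval. The critical values of $F|_{\partial\cC}$ form a compact null set,
by Sard's theorem. So the interior of that interval contains a segment
$[c_*-3\delta,c_*+\delta]$ free of critical values. Let $U$ be the component
of $\cC\cap\{F>c_*-3\delta\}$ containing $\bx_0$.

Extend the unit normal to a $C^1$ field $\mathbf n$ with $|\mathbf n|<1$ in
$\cC$. The flow of $\bg_*-(\bg_*\cdot\mathbf n)\mathbf n$ preserves $\cC$ and
does not decrease $F$. It carries $U$ into $\{F>c_*+\delta\}$ in finite time.
Hence $U\cap\{F>c\}$ is connected for $c\in[c_*,c_*+\delta]$, and every pool
that meets $U$ meets this set. Consequently, if $(\vr,\bg_*)\in\Omega_\infty$
and $c(\vr)\in[c_*,c_*+\delta]$, then
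\begin{equation}\label{onU}
\vr=\Pi'(F-c(\vr))\quad\text{in }U .
\end{equation}
Let $\chi=1_U\Theta(F)$, where $\Theta$ is smooth, vanishes below
$c_*-2\delta$, and equals $1$ above $c_*-\delta$. The support of $\nabla\chi$
consists of draining points, and the densities \eqref{onU} vanish near it.

Extend $c(\cdot)$ continuously to $L^1$. Then $c(\vr(t))$ goes from $c_*$ to
$c_*+\delta$, staying between these values, on intervals $[s_n,t_n]$ with
$s_n\to\infty$. For large $n$, Theorem \ref{th:limit} and \eqref{onU} show
that \eqref{flux} holds on $[s_n,t_n]$. Therefore
$\int\chi(\vr(t_n)-\vr(s_n))\to0$. But by \eqref{onU} the limit is
$\int_U[\Pi'(F-c_*-\delta)-\Pi'(F-c_*)]<0$.
\end{proof}

\begin{corollary}\label{cor:fixed}
Let the container be a fixed bounded $C^2$ domain. That is, in \eqref{sys} put
$\omega=0$ and drop the equation for $L$. Then the density of every weak
solution converges in $L^q$, $1\le q<\gamma$, to a single hydrostatic density.
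\end{corollary}

\begin{proof}
Omit $\cT$ from $N$, and omit Step 2 of Proposition \ref{pr:key}. The proofs
of Theorems \ref{th:limit} and \ref{th:main}(iv) apply with ``hydrostatic''
in place of ``steady''.
\end{proof}

\section{A pendulum that never settles}

\subsection{The cavity}

Let $(r,\varphi,z)$ be cylindrical coordinates about the axis, and put
$\tau=\varphi/2\pi\in[0,1]$. We take $\bl=0$ and $\cC=\{r<R(z,\varphi)\}$,
where
\[
R=\begin{cases}
2-|z+1|,&z\le0,\\[2pt]
1-\min\Big\{\dfrac z{1+\tau},\ \dfrac{|z-\tau|}{2+\tau},\ \dfrac{1-z}3\Big\},
&0\le z\le1,\\[8pt]
2-|z-2|,&z\ge1 .
\end{cases}
\]
The values at $\tau=0$ and $\tau=1$ agree, so $\cC$ is a simply connected
Lipschitz domain. It consists of two congruent convex chambers
$\cC_-=\cC\cap\{z<0\}$ and $\cC_+=\cC\cap\{z>1\}$, and a neck $\cC_0$ between
them. The neck has a groove along the helix $\{r=1,\ z=\tau\}$.

We choose $M$ so that $c_\theta=1$, that is,
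$h_\theta=r\cos(\varphi-\theta)-1$. This is consistent for all $\theta$,
because $\cC\cap\{r>1\}$ is rotationally symmetric. Put
\[
E=\frac I2\omega^2+\int\Big(\frac12\vr|\bu|^2+e(\vr,h_\theta)\Big),\qquad
q=\frac M2-\int_{\cC_+}\vr .
\]
Then $E-\cE$ is constant, and $\|\vr-\vr_\theta\|_1\to0$ as $E\to0$. Three
properties of this geometry will be used.

\emph{Torque.} With $y=1-r>0$, the line through $(r,\varphi)$ parallel to the
axis meets $\cC$ in the union of the intervals
\[
(-2-y,\,(1+\tau)y),\qquad(\tau-(2+\tau)y,\ \tau+(2+\tau)y),\qquad
(1-3y,\,3+y).
\]
For $y\le0$ the section does not depend on $\varphi$. A hydrostatic pressure
is constant on each component $\mathcal I$ of a section, and
$\bx^\perp\cdot\nabla p=-\vr\,\bx\cdot\bg^\perp$. The divergence theorem gives
\begin{equation}\label{torque}
\cT=-\int_{\partial\cC}p\,\bx^\perp\cdot\mathbf n\,\mathrm dS
=\iint_{r<1}\sum_{\mathcal I}p|_{\mathcal I}\;\partial_\varphi|\mathcal I|\;
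r\,\mathrm dr\,\mathrm d\varphi .
\end{equation}
Here $\partial_\varphi|\mathcal I|>0$ if $\mathcal I$ does not contain the
third interval, and $\partial_\varphi|\mathcal I|=0$ if $\mathcal I$ is the
third interval. It follows that
\begin{equation}\label{nosteady}
q\le0\quad\text{for every steady state.}
\end{equation}
Indeed, if $q>0$, then $p=0$ on $\cC_+\cap\{r<1\}$, and \eqref{torque} forces
$p=0$ on all of $\{r<1\}$. The neck is then empty and $\cC_-$ holds at most
$M/2$, so the total mass is less than $M$.

\emph{Mass in the neck.} In $\cC_0$ we have $h_\theta\le0$ and
$e=P(\vr)+\vr|h_\theta|$. Moreover
$|\cC_0\cap\{|h_\theta|<s\}|\le Cs^{5/2}$, since there $y<s$,
$|\varphi-\theta|\le C\sqrt s$, and $z$ ranges over a set of length $O(s)$.
Thus $\int_{\cC_0}\vr\le E/s+CE^{1/\gamma}s^{5/(2k)}$. Choosing
$s=E^{1/(k+5/2)}$, we get
\begin{equation}\label{neck}
\int_{\cC_0}\vr\le CE^\beta,\qquad\beta=1-\frac1{k+5/2}>\frac12 .
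\end{equation}

\emph{Draining points.} The slopes of $R(\cdot,\varphi)$ have modulus at least
$1/3$, and its local maxima lie on the helix and on the two circles $r=2$.
Away from these curves, the directions $\pm\be_3+\ep\bg$ show that boundary
points are draining. On the circles and on the open helix, use a descending
tangent tilted slightly towards the axis; this fails only where $\varphi$ is
$\theta$ or $\theta+\pi$. Where $\bg\cdot\bx<0$, use the direction pointing to
the axis. So the only possible exceptions are
\begin{itemize}
\item the lowest points of the two circles;
\item the point $\bx_\theta$ of the helix with $\varphi=\theta$;
\item the ends of the helix, if $\cos\theta\ge0$.
\end{itemize}

For a closed interval $S\subset(0,1)$, let $\chi_S(z)\in[0,1]$ be smooth,
equal to $1$ to the left of $S$ and to $0$ to its right. Put
$q_S=\int\chi_S\vr-M/2$. By \eqref{neck} and \eqref{flux}, for small $E$,
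\begin{equation}\label{cuts}
|q_S-q|\le CE^\beta,\qquad|\dot q_S|\le CN^2 .
\end{equation}
The second bound holds while $\theta$ stays outside a fixed neighborhood of
$2\pi S$, modulo $2\pi$.

\subsection{An inequality for the energy}

\begin{lemma}\label{le:loj}
Let $\kappa=1+\frac1{k+1}$. There are $\ep,C_1>0$ such that, at a.a.\ times
with $E\le\ep$ and $\theta\in[2\pi/3,4\pi/3]$ modulo $2\pi$,
\[
E\le C_1q^2\qquad\text{or}\qquad N\ge\ep E^\kappa .
\]
\end{lemma}

\begin{proof}
By compactness we may assume $|\theta-\theta_0|\le\ep$, with $\theta_0$ fixed
in that interval. Suppose $N<\ep E^\kappa$, and put $H=\ep E^{2/(k+1)}$. We
write $o(E)$ for terms bounded by $E$ times a factor that tends to zero with
$\ep$. Since $1/\gamma=1-1/k$,
\begin{equation}\label{negl}
N+E^{2\beta}+H^{-1/2}\cR+H^{1-\frac1{2\gamma}}\cR^{\frac1\gamma}
+HE^{\frac{k-1}{k+1}}=o(E).
\end{equation}
Fix small balls $O'\Subset O$ centered at $\bx_{\theta_0}$, and a cut-off
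$0\le\eta\le1$ supported in $O$ and equal to $1$ on $O'$. Let $\chi_\pm(z)$ be
cut-offs equal to $1$ near $\overline{\cC_\pm}$, and vanishing near
$\overline O$ and beyond it.

\emph{Step 1: pressure outside $O'$.} The function $\ell$ is uniformly close
to $(h_\theta)_+$. All points of the compact set
$(\overline\cC\setminus O')\cap\{h_{\theta_0}\le0\}$ are draining, and those
with $h_{\theta_0}=0$ lie in $\overline{\cC_\pm}$. Cover this set by finitely
many neighborhoods from Lemma \ref{le:drain}, using (a) where
$h_{\theta_0}<0$ and (b) where $h_{\theta_0}=0$.

For small $\delta_1>0$, the convex sets
$V_\pm=\cC_\pm\cap\{h_{\theta_0}>\delta_1\}$ contain the rest of
$\cC\setminus O'$ and the sets $V$ occurring in (b). On $V_\pm$ we have
$\ell\ge\delta_1/2$. So Lemma \ref{le:lip} and Poincar\'e's inequality give
$\|\ell-h_\theta-\Delta_\pm\|_{2,V_\pm}\le C\cR$, where the means
$\Delta_\pm=(\ell-h_\theta)_{V_\pm}$ are small. Put
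\[
h_*=h_\theta+\Delta_-\chi_-+\Delta_+\chi_+,\qquad\vr_*=\Pi'(h_*).
\]
Then $\vr_*$ is hydrostatic and vanishes in $O$, and Lemma \ref{le:drain}
gives
\begin{equation}\label{outer}
\|\tp-\Pi(h_*)\|_{2,\cC\setminus O'}\le C\cR .
\end{equation}

\emph{Step 2: density outside $O'$.} Let $\Phi$ vanish in $O'$ and be bounded
in $W^{1,\infty}$. Insert
$\bphi=\Phi\min\{1,\operatorname{dist}(\cdot,\partial\cC)/H\}\,\bg$ in the
definition of $\cR$, and subtract the equation for $\vr_*$. In the boundary
layer of width $H$ use $|\tr-\vr_*|\le C|\tp-\Pi(h_*)|^{1/\gamma}$. By
\eqref{outer},
\[
\Big|\int(\tr-\vr_*)\Phi\Big|
\le CH^{-1/2}\cR+CH^{1-\frac1{2\gamma}}\cR^{\frac1\gamma}=o(E).
\]
With $\Phi=(1-\eta)(h_*)_-$ and \eqref{elem}, this gives
\begin{equation}\label{eout}
\int(1-\eta)\,e(\tr,h_*)=o(E).
\end{equation}
Where $\vr_*>0$ and $y>0$, both $y$ and $\varphi-\theta_0$ are small, so the
third interval is a component by itself. Thus $\cT(\vr_*,\bg)\ge0$ by
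\eqref{torque}. Taking $\Phi=(1-\eta)\bx\cdot\bg^\perp$ and using
$|\cT(\vr,\bg)|\le N$, we get
\begin{equation}\label{tin}
\int\eta\,\tr\,\bx\cdot\bg^\perp\le o(E).
\end{equation}

\emph{Step 3: the groove.} In $O$ use the coordinates $y$,
$w=(z-\tau)/(2+\tau)$ and $\alpha=\varphi-\theta$. The cavity is given there
by $d:=y-|w|>0$, and the volume element is
$r(2+\tau)\,\mathrm dy\,\mathrm dw\,\mathrm d\alpha$. In particular
$\diver\partial_\alpha\ge c>0$. For a large fixed $\Lambda$, the vector field
\[
X=\Lambda\partial_\alpha-y\partial_y-w\partial_w-\alpha\partial_\alpha
\]
satisfies $\diver X\ge1$ and $Xd=-d$. Since $h_\theta=(1-y)\cos\alpha-1$,
\[
X\cdot\bg=Xh_\theta\ge-\Lambda\,\bx\cdot\bg^\perp+\tfrac12|h_\theta| .
\]
Take $\bphi=\eta\min\{1,d/H\}X$ in the definition of $\cR$. Using
\eqref{outer} on the support of $\nabla\eta$, we obtain
\[
\int\eta\big(\tp+\tfrac12\tr|h_\theta|\big)
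\le\Lambda\int\eta\,\tr\,\bx\cdot\bg^\perp+CH^{-1/2}\cR
+C\int_{O\cap\{0<d<H\}}\tr .
\]
To bound the last term, use
$\tr\le C\ell^{k-1}+C|\tp-\Pi(\ell)|^{1/\gamma}$. As $\ell$ is Lipschitz, on
each radial segment $R-\frac12<r<R$ in the neck we have
$\max\ell^{k+1}\le C\int\Pi(\ell)\,\mathrm dr$. Also
$\int_{\cC_0}\Pi(\ell)\le C(E+\cR)\le CE$. Since $d=R-r$, H\"older's
inequality gives
\[
\int_{O\cap\{0<d<H\}}\tr\le CHE^{\frac{k-1}{k+1}}
+CH^{1-\frac1{2\gamma}}\cR^{\frac1\gamma}.
\]
By \eqref{tin} and \eqref{negl}, $\int\eta\,e(\tr,h_*)=o(E)$.

\emph{Step 4.} By Step 3, \eqref{eout} and \eqref{tail},
$\int e(\vr,h_*)=o(E)$. The kinetic energy is at most $CN^2$. Furthermore,
\[
e(\vr,h_\theta)-e(\vr,h_*)=(h_*-h_\theta)(\vr-\vr_\theta)
-\big[\Pi(h_*)-\Pi(h_\theta)-\Pi'(h_\theta)(h_*-h_\theta)\big].
\]
The bracket is nonnegative, and is at least $c\Delta_\pm^2$ on $V_\pm$. By
\eqref{neck}, $\int\chi_\pm(\vr-\vr_\theta)=\mp q+O(E^\beta)$. Young's
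inequality now gives $E\le Cq^2+o(E)$, which proves the lemma.
\end{proof}

\subsection{Failure of convergence}

\begin{theorem}\label{th:counter}
Let $3/2<\gamma\le5/3$, let $\cC$, $M$ and $\bl$ be as above, and let
$I,a,\mu>0$ and $\lambda\ge0$ be arbitrary. For small $\ep_0>0$ and any
$\theta(0)$, take the initial data
\[
\bu(0)=0,\qquad\omega(0)=0,\qquad
\vr(0)=(1\mp\ep_0)\vr_{\theta(0)}\ \text{ in }\cC_\pm,\qquad
\vr(0)=0\ \text{ in }\cC_0 .
\]

{\rm(a)} Every weak solution obeying the strong energy inequality has
\[
\Omega_\infty=\{(\vr_\theta,\bg(\theta)):0\le\theta<2\pi\}.
\]
In particular, neither $\bg(t)$ nor $\vr(t)$ converges.

{\rm(b)} There exists a weak solution with this limit set.
\end{theorem}

\begin{proof}
The data satisfy $q(0)=\ep_0M/2$ and $E(0)\le\Gamma q(0)^2$, for a constant
$\Gamma\ge C_1$ independent of $\ep_0$. The theorem follows by iterating the
next statement.

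\emph{Claim.} Let a weak solution have $q_0=q(0)>0$ sufficiently small and
$E(0)\le\Gamma q_0^2$. Then there is a set of times $T>4$, of positive
measure, with
\[
q_0/4\le q(T)\le q_0/2,\qquad E(T)\le\Gamma q(T)^2 .
\]
Moreover, given an open arc $J$ of the circle, $\theta$ visits $J$ before $T$
if $q_0$ is below a threshold depending only on $J$.

By \eqref{ei}, Proposition \ref{pr:key} and \eqref{cuts},
\[
E\le\Gamma q_0^2,\qquad\int_0^\infty D\dt+\int_4^\infty N^2\dt\le Cq_0^2,
\qquad|q_S-q|\le Cq_0^{2\beta}=o(q_0).
\]
The last bound holds at all times, by continuity. Also
$|\dot q_S|\le C\|\vr\|_{6/5,\cC_0}D^{1/2}\le Cq_0^{2/\gamma}D^{1/2}$, so
$q=q_0+o(q_0)$ on $[0,4]$. On the other hand, $\limsup q(t)\le0$ by Theorem
\ref{th:limit} and \eqref{nosteady}. So there are $4<T_1<T_2$ with
$q(T_1)=q_0/2$, $q(T_2)=q_0/4$, and $q$ between these values on $[T_1,T_2]$.

Let $S_1=[0.45,0.55]$ and $S_2=[0.1,0.2]$. Let $\Theta$ be smooth and
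$2\pi$-periodic, equal to $1$ near $2\pi S_1$ and supported in
$(2\pi/3,4\pi/3)$ modulo $2\pi$. Set
\[
Q=\Theta(\theta)\,q_{S_2}+(1-\Theta(\theta))\,q_{S_1}.
\]
By \eqref{cuts}, $Q=q+o(q_0)$ and
$|\dot Q|\le CN^2+C|\Theta'(\theta)|\,|\omega|E^\beta$.

Suppose that $E>\Gamma q^2$ a.e.\ on $(T_1,T_2)$. Then $E\ge cq_0^2$ there.
Wherever $\Theta'(\theta)\ne0$, Lemma \ref{le:loj} gives
$|\omega|\le N\le CN^2E^{-\kappa}$. Hence
\[
\frac{q_0}4-o(q_0)\le\int_{T_1}^{T_2}|\dot Q|\dt
\le Cq_0^{2-2(\kappa-\beta)}.
\]
But $\gamma\le5/3$ means $k\ge5/2$, so
\[
\kappa-\beta=\frac1{k+1}+\frac1{k+5/2}\le\frac27+\frac15<\frac12 .
\]
For small $q_0$ this is a contradiction, and the times $T$ exist.

Next choose $S$ with $2\pi S\subset J$. If $\theta$ avoided $J$ on $[4,T]$,
then \eqref{cuts} would give $q_0/2-o(q_0)\le C_Jq_0^2$. This is impossible
for small $q_0$, and the Claim is proved.

To prove (a), choose $T$ among the times $s$ for which \eqref{ei} holds, and
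apply the Claim to the solution shifted by $T$. Repeating this, we get
$T^{(n)}\to\infty$ with $0<q(T^{(n)})\le2^{-n}q_0$ and
$E\le\Gamma q(T^{(n)})^2$ a.e.\ after $T^{(n)}$. So every limit point has the
form $(\vr_\theta,\bg(\theta))$. Every open arc is visited at arbitrarily
large times, so all $\theta$ occur.

To prove (b), take any weak solution (Remark \ref{re:exist}), and choose $T$
so that \eqref{ei} holds with $s=0$ and $t=T$. From time $T$ on, replace the
solution by a weak solution having the state at $T$ as initial datum. The
result is again a weak solution, and the Claim applies to its new part.
Iterating, we conclude as in (a).
\end{proof}

Thus \cite[Theorem 4.4]{GMNS} becomes false if its uniqueness hypothesis is
simply deleted, even for data at rest and arbitrarily close to a minimizer of
the energy. By Theorem \ref{th:main}(ii), under the strong energy inequality
such a failure requires vacuum in every limit state.

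\end{document}
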